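\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short solution of the generalized Tur\'an problem\\ for a path and a clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Zhu and Chen studied the largest number of copies of $K_r$ in an $n$-vertex graph, connected or not, containing neither $P_k$ nor $K_m$. Their proof passes through a classification of such graphs with large minimum degree. We give a short proof of both of their main theorems that needs no classification: we fix a longest path and delete the other vertices, one or two at a time. Only the Tur\'an--Zykov theorem is quoted. The proof replaces ``sufficiently large $n$'' by $n\ge k\binom{k-1}{r}$, and for $r=2$ it supplies a family of extremal graphs missing from the original list.
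\end{abstract}

\section{Introduction}

For a graph $G$, write $|G|$ for its order, $e(G)$ for its size and $N_r(G)$ for the number of its $r$-vertex cliques. Given a family $\mathcal H$, the generalized Tur\'an number $\ex(n,K_r,\mathcal H)$ is the maximum of $N_r(G)$ over the $n$-vertex graphs with no subgraph in $\mathcal H$; see Alon and Shikhelman \cite{AS}. Restricting the maximum to connected graphs gives $\ex_{con}(n,K_r,\mathcal H)$. For $r=2$ we omit $K_r$ from the notation.

The symbols $P_n$, $K_n$ and $I_n$ stand for the path, the complete graph and the edgeless graph of order $n$, and $\cup$ and $\vee$ for disjoint union and join. The Tur\'an graph $T(n,\ell)$ is the complete $\ell$-partite graph of order $n$ with parts as equal as possible; it is $K_n$ when $\ell\ge n$. We put $\delta=\lfloor k/2\rfloor-1$, so that $k$ is $2\delta+2$ or $2\delta+3$.

Tur\'an \cite{Turan} solved the extremal problem for a clique, and the corresponding theorem for a path is the following.

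\begin{theo}[Erd\H os and Gallai \cite{EG}]
For $k\ge2$, a $P_k$-free graph of order $n$ has at most $(k-2)n/2$ edges.
\end{theo}

The connected case was settled by Kopylov \cite{Kopylov} and by Balister, Gy\H ori, Lehel and Schelp \cite{BGLS}, and Luo \cite{Luo} extended these bounds from edges to cliques. Katona and Xiao forbade a path and a clique together.

\begin{theo}[Katona and Xiao \cite{KX}]
If $m\ge3$, $k>2m-1$ and $n$ is large, then $\ex(n,\{P_k,K_m\})=e(T(\delta,m-2))+\delta(n-\delta)$.
\end{theo}

They also treated connected graphs, and made a conjecture for $m<k\le 2m-1$. Liu and Kang \cite{LK} considered a general graph in place of $K_m$. The conjecture was proved independently by Dou, Ning and Peng \cite{DNP} and by Fang, Zhu and Chen \cite{FZC}. The latter authors deduced it from two theorems on $r$-cliques, which are the subject of this paper.

Throughout we assume
\[
k>m\qquad\text{and}\qquad 2\le r\le\min\{m-1,\delta+1\},
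\]
so $m\ge3$, $k\ge4$ and $\delta\ge1$. Set
\[
T=T(\delta,m-2),\qquad a=N_{r-1}(T),\qquad b=\frac{N_r(T(k-1,m-1))}{k-1}.
\]
For $n\ge\delta+2$, let $\F_n$ consist of those of the following graphs whose conditions are met.
\begin{itemize}
\item $H_n=K_\delta\vee(I_{n-\delta-2}\cup K_2)$ if $k$ is odd and $m>\delta+2$, and $H_n=T\vee I_{n-\delta}$ in all other cases.
\item $H_n^-$, if $k$ is odd and $m-2\le\delta\le2m-5$. The inequalities say that $T$ has $m-2$ nonempty parts, one of which is a single vertex $v$. Take $T\vee(I_{n-\delta-2}\cup K_2)$, call the vertices of the $K_2$ $w$ and $w'$, and remove the edge $vw'$.
\item $H_n^*=T(\delta,m-3)\vee(I_{n-\delta-2}\cup K_2)$, if $r=2$, $k$ is odd and $m-2\le\delta\le2m-6$.
\end{itemize}
In each case the $\delta$ vertices of the first factor of the join form the \emph{base}. A \emph{double star} is a tree with exactly two non-leaves. We prove Theorems 1.7 and 1.8 of \cite{FZC} in the following form.

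\begin{theo}\label{con}
If $n\ge k\binom{k-1}{r}$, then
\[
\ex_{con}(n,K_r,\{P_k,K_m\})=N_r(H_n).
\]
The extremal graphs are exactly the members of $\F_n$ and, when $(k,m,r)=(5,3,2)$, the double stars of order $n$.
\end{theo}

\begin{theo}\label{all}
{\rm(1)} If $a>b$ and $n\ge k\binom{k-1}{r}$, then $\ex(n,K_r,\{P_k,K_m\})=N_r(H_n)$, and the extremal graphs are exactly those of Theorem \ref{con}.

{\rm(2)} If $a\le b$, then $\ex(n,K_r,\{P_k,K_m\})\le bn$ for every $n$. When $k-1$ divides $n$, the bound is attained by $n/(k-1)$ disjoint copies of $T(k-1,m-1)$.
\end{theo}

\begin{remark}
Apart from the explicit bound on $n$, these statements differ from those of \cite{FZC} (we refer to the arXiv version) only by the graph $H_n^*$, which has to be added. For example, let $(k,m,r)=(7,4,2)$. Then $H_n^*$ is $K_{2,n-2}$ with one edge added in the large part. It is $\{P_7,K_4\}$-free and has $2n-3$ edges, as do $H_n$ and $H_n^-$, but unlike them it has no vertex of degree $n-1$. The omission comes from the proof of \cite[Lemma 4.1]{FZC}, which uses that $T$ is the only $K_{m-1}$-free graph of order $\delta$ with $a$ copies of $K_{r-1}$. This can fail for $r=2$. The extremal numbers are not affected.
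\end{remark}

\begin{remark}
The proof in \cite{FZC} classifies the connected $\{P_k,K_m\}$-free graphs of minimum degree at least $\delta$, using block structure and a theorem of Saito on dominating cycles, and then counts cliques in each resulting family. We return instead to the plan that Katona and Xiao \cite{KX} used for edges, which also appears in \cite{LK} and, for cycles, in \cite{DNP}. Either some vertex has $\delta$ neighbours on a longest path, or the vertices off the path contribute at most $\delta-\frac12$ edges on average. An average of this kind does not suffice for cliques, since the number of cliques at a vertex is not linear in its degree. The new step is Lemma \ref{delete}, which saves the same $\frac12$ per vertex while deleting only vertices of degree at most $\delta$. Counting cliques by deleting vertices of small degree is an idea taken from \cite{Luo,FZC}.
\end{remark}

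Section \ref{prelim} collects elementary facts on cliques and longest paths. Section \ref{outside} bounds the number of cliques that leave a longest path, and Section \ref{main} derives Theorems \ref{con} and \ref{all} from that bound.

\section{Preliminaries}\label{prelim}

The one result we use without proof is Zykov's theorem, whose case $j=2$ is Tur\'an's theorem.

\begin{lem}[Zykov \cite{Zykov}]\label{zykov}
Let $j,\ell\ge1$. Every $K_{\ell+1}$-free graph $G$ of order $n$ satisfies $N_j(G)\le N_j(T(n,\ell))$. If $2\le j\le\min\{n,\ell\}$, equality holds only for $G\cong T(n,\ell)$.
\end{lem}

\begin{lem}\label{cliques}
{\rm(i)} If $J$ is $K_{m-1}$-free and $|J|\le\delta$, then $N_{r-1}(J)\le a$. Equality implies $|J|=\delta$, and for $r\ge3$ it implies $J\cong T$.

{\rm(ii)} If $F$ is $K_m$-free and $|F|\le k-1$, then $N_r(F)\le b|F|$.
\end{lem}

\begin{proof}
(i) As $T$ has $\min\{\delta,m-2\}\ge r-1$ nonempty parts, each of its vertices lies in a $K_{r-1}$. Hence $a\ge1$, and $N_{r-1}(T(d,m-2))<a$ for $d<\delta$. Now apply Lemma \ref{zykov}.

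(ii) Some vertex lies in at least $N_r(F)/|F|$ copies of $K_r$. Adding a nonadjacent twin of it keeps the graph $K_m$-free and does not decrease $N_r(F)/|F|$. Repeat until the order is $k-1$, and apply Lemma \ref{zykov}.
\end{proof}

For a path $P$ in $G$ and a vertex $x$, let $N_P(x)$ be the set of neighbours of $x$ on $P$, let $d_P(x)=|N_P(x)|$, and abbreviate $G-V(P)$ to $G-P$. The next lemma consists of standard facts; see \cite{BGLS,KX} and \cite[Lemmas 2.1 and 2.2]{LK}. We include the proof.

\begin{lem}\label{path}
Let $P=v_1\cdots v_p$ be a longest path in a $P_k$-free graph $G$, and let $x$ be a vertex of $G-P$ with $d_P(x)\ge1$.

{\rm(i)} If $x$ is an end of a path of order $q\ge1$ in $G-P$, then $d_P(x)+q\le\delta+1$. In particular, $d_P(x)\le\delta$.

{\rm(ii)} If $d_P(x)=\delta$, then either $p=2\delta+1$, or $p=2\delta+2$ and $k$ is odd. Moreover, $V(P)\setminus N_P(x)$ spans exactly $p-2\delta-1$ edges of $G$.
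\end{lem}

\begin{proof}
(i) If $xv_i$ is an edge, we can append the path of order $q$ to $v_1\cdots v_i$ or to $v_p\cdots v_i$. Hence $q+1\le i\le p-q$. Also $x$ has no two consecutive neighbours on $P$, since it could be inserted between them. Therefore
\[
2d_P(x)-1\le p-2q\le2\delta+2-2q,
\]
and (i) follows because $d_P(x)$ is an integer.

(ii) Removing $N_P(x)$ cuts $P$ into $\delta+1$ nonempty segments, so $2\delta+1\le p\le k-1\le 2\delta+2$. All segments are single vertices, except that one is an edge when $p=2\delta+2$. Thus two vertices in different segments are both first vertices or both last vertices of their segments, and by symmetry we consider the former case. Call them $v_{i+1}$ and $v_{j+1}$, where $0\le i<j$. If they were adjacent, then
\[
v_1\cdots v_i\,x\,v_jv_{j-1}\cdots v_{i+1}\,v_{j+1}\cdots v_p
\]
would be a longer path (it starts at $x$ if $i=0$). So no edge joins different segments.
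\end{proof}

\section{$\{P_k,K_m\}$-free graphs outside a longest path}\label{outside}

In this section $G$ is a connected $\{P_k,K_m\}$-free graph of order $n$, $P$ is a longest path in $G$, $p=|P|$, and $F=G[V(P)]$.

For a vertex $x$ of $G-P$, the set $N_P(x)$ has at most $\delta$ vertices and spans no $K_{m-1}$. By Lemma \ref{cliques}(i) it spans at most $a$ copies of $K_{r-1}$. We call $x$ \emph{good} if it spans exactly $a$ copies, and \emph{bad} otherwise. A good vertex has $d_P(x)=\delta$.

\begin{theo}\label{key}
If $G-P$ has $h$ bad vertices, then
\[
N_r(G)\le N_r(F)+a(n-p)-\frac h2 .
\]
\end{theo}

The proof is an induction, and the following lemma provides its step.

\begin{lem}\label{delete}
If $G-P$ has an edge, then $G-P$ contains a set $X$ such that $G-X$ is connected and $X$ is either one vertex of degree less than $\delta$ in $G$, or two adjacent vertices of degree at most $\delta$ in $G$.
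\end{lem}

\begin{proof}
Call a path in $G-P$ a \emph{tail} if its first vertex has a neighbour on $P$, and let $Q=x_1\cdots x_q$ be a longest tail. Since $G$ is connected and $G-P$ has an edge, $q\ge2$. Lemma \ref{path}(i), applied to $x_1$, gives $q\le\delta$.

Let $z$ be the last vertex of any tail with vertex set $V(Q)$. By maximality, all neighbours of $z$ lie on $P$ or $Q$. Also $d_P(z)\le\delta+1-q$, trivially if $d_P(z)=0$ and by Lemma \ref{path}(i) otherwise. Hence
\begin{equation}\label{deg}
d_G(z)\le(q-1)+(\delta+1-q)=\delta .
\end{equation}
If $d_G(x_q)<\delta$, take $X=\{x_q\}$. Otherwise \eqref{deg} is tight for $z=x_q$, so $x_q$ is adjacent to $x_1$ and has $\delta+1-q\ge1$ neighbours on $P$. Then $x_qx_1\cdots x_{q-1}$ is also a tail, so \eqref{deg} holds for $z=x_{q-1}$, and we take $X=\{x_{q-1},x_q\}$.

In both cases $X$ is a final segment of $Q$, so $(V(P)\cup V(Q))\setminus X$ induces a connected graph. This set contains every neighbour of $X$ outside $X$, and therefore $G-X$ is connected.
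\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
We use induction on $n$. If $G-P$ has no edge, then each $K_r$ not contained in $F$ has exactly one vertex off $P$. A good vertex lies in $a$ copies and a bad one in at most $a-1$, so the bound holds.

Otherwise take $X$ from Lemma \ref{delete}. By Lemma \ref{cliques}(i), a vertex of degree at most $\delta$ lies in at most $a$ copies of $K_r$, and a vertex of smaller degree lies in at most $a-1$. Deleting the vertices of $X$ one after the other thus destroys at most $a-1$ copies if $|X|=1$, and at most $a+(a-1)$ if $|X|=2$. Either way,
\[
N_r(G)\le N_r(G-X)+\bigl(a-\tfrac12\bigr)|X|.
\]
The graph $G-X$ is connected, $P$ is a longest path in it, and at least $h-|X|$ bad vertices remain. By induction,
\[
N_r(G-X)\le N_r(F)+a(n-|X|-p)-\tfrac12(h-|X|).
\]
The two inequalities together give the theorem.
\end{proof}

\section{Generalized Tur\'an number}\label{main}

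We first check the constructions, and then show that one good vertex already forces the exact bound.

\begin{lem}\label{examples}
Every member of $\F_n$ is connected and $\{P_k,K_m\}$-free, has $N_r(H_n)$ copies of $K_r$, and has each of its edges in a $K_r$. Moreover, $N_r(H_{n+1})=N_r(H_n)+a$.
\end{lem}

\begin{proof}
Connectedness is clear. Removing the base from a path leaves at most $\delta+1$ pieces. These are single vertices, except for at most one edge when $k$ is odd, so the path has at most $k-1$ vertices. By inspection, every maximal clique has between $r$ and $m-1$ vertices. This gives $K_m$-freeness and the claim about edges.

The graph $H_n^-$ arises from $H_n$ by replacing $vw'$ with $ww'$. This changes only the neighbourhood of $w'$, which still induces a copy of $T$. So $N_r(H_n^-)=N_r(H_n)$. When $H_n^*$ is defined, the parts of $T(\delta,m-3)$ and of $T$ have size one or two. These graphs then have $\delta-m+3$ and $\delta-m+2$ non-edges respectively, so $e(H_n^*)=e(H_n)$. Finally, $H_{n+1}$ is $H_n$ with a new vertex joined to the base, which induces $T$.
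\end{proof}

Case 1 of the next proof follows the count in \cite[Lemma 4.1]{FZC}. Case 2 is where $H_n^*$ appears.

\begin{lem}\label{base}
Let $F$ be a $K_m$-free graph of order $p\ge\delta+2$, and let $S$ be a set of $\delta$ vertices such that $F[S]$ is $K_{m-1}$-free and $N_{r-1}(F[S])=a$. Suppose that $F-S$ has no edge, or that $k$ is odd and $F-S$ has one edge. Then $N_r(F)\le N_r(H_p)$, with equality only if $F$ is a member of $\F_p$ with base $S$.
\end{lem}

\begin{proof}
Assume $N_r(F)\ge N_r(H_p)$. By Lemma \ref{examples}, it is enough to show that $F$ is a spanning subgraph of a member of $\F_p$ with base $S$. If $m>\delta+2$, then $H_p$ is such a member. So let $m\le\delta+2$. Then $T$ has $m-2$ nonempty parts and $H_p=T\vee I_{p-\delta}$.

\smallskip
\noindent\textbf{Case 1.} $F[S]\cong T$.

If $F-S$ has no edge, then $F\subseteq H_p$. Otherwise let $ww'$ be its edge, and regard $F-ww'$ as a subgraph of $H_p$. As $F$ is $K_m$-free, some part $U$ of $T$ contains no common neighbour of $w$ and $w'$. Put $c=N_{r-2}(T-U)$, where $N_0=1$. Since $r-2\le m-3$, we have $c\ge1$.

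At most $c$ copies of $K_r$ in $F$ contain $ww'$. On the other hand, $F$ lacks at least $|U|$ of the edges of $H_p$ between $U$ and $\{w,w'\}$. Each of these lies in $c$ copies of $K_r$ in $H_p$, and no copy contains two of them. Hence
\[
N_r(F)\le N_r(H_p)+c-c|U|.
\]
Thus $|U|=1$, which gives $\delta\le2m-5$ and $F\subseteq H_p^-$.

\smallskip
\noindent\textbf{Case 2.} $F[S]\not\cong T$.

Here $r=2$ by Lemma \ref{cliques}(i). Also $m\ge4$, since otherwise $F[S]$ and $T$ are both edgeless. Tur\'an's theorem gives $e(F[S])\le e(T)-1$. So the assumption $e(F)\ge e(T)+\delta(p-\delta)$ forces
\[
e(F[S])=e(T)-1\qquad\text{and}\qquad F=F[S]\vee(I_{p-\delta-2}\cup K_2).
\]
In particular, $k$ is odd and $F[S]$ is $K_{m-2}$-free. Moving one vertex from a largest part of $T(\delta,m-3)$ to a new part adds $g=\lceil\delta/(m-3)\rceil-1\ge1$ edges and yields a $K_{m-1}$-free graph. Therefore
\[
e(T)-1=e(F[S])\le e(T(\delta,m-3))\le e(T)-g.
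\]
It follows that $g=1$, so $\delta\le2m-6$, and that $F[S]\cong T(\delta,m-3)$. Hence $F$ is $H_p^*$.
\end{proof}

\begin{lem}\label{good}
Let $G$ be a connected $\{P_k,K_m\}$-free graph of order $n$ with a longest path $P$ such that $G-P$ has a good vertex. Then $N_r(G)\le N_r(H_n)$. If equality holds, then $G\in\F_n$, or $(k,m,r)=(5,3,2)$ and $G$ is a double star.
\end{lem}

\begin{proof}
Let $p$, $F$ and $h$ be as in Section \ref{outside}. By Lemma \ref{path}(ii), Lemma \ref{base} applies to $F$ with $S=N_P(x)$ for any good vertex $x$. Together with Theorem \ref{key} and Lemma \ref{examples}, it gives
\[
N_r(G)\le N_r(H_p)+a(n-p)-\frac h2=N_r(H_n)-\frac h2 .
\]

Suppose that $N_r(G)=N_r(H_n)$. Then $h=0$ and $N_r(F)=N_r(H_p)$. So every vertex $x$ of $G-P$ is good, and $F$ is a member of $\F_p$ with base $N_P(x)$. As $d_P(x)=\delta$, Lemma \ref{path}(i) shows that $x$ has no neighbour off $P$. Consequently $G\in\F_n$ provided that $N_P(x)$ does not depend on $x$.

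We read the base off the degrees in $F$. By Lemma \ref{path}(ii), a vertex outside the base has degree at most $\delta+(p-2\delta-1)<p-\delta$. A base vertex is adjacent to all $p-\delta$ vertices outside the base, except for the vertex $v$ of $H_p^-$, whose degree is $p-2$. Thus $N_P(x)$ is the set of vertices of degree at least $p-\delta$ in $F$, unless $\delta=1$ and $F$ is $H_p^-$. In that case $(k,m,r)=(5,3,2)$ and $p=4$. Then $F=P$, every other vertex is a leaf attached to an inner vertex of $P$, and $G$ is a double star.
\end{proof}

Put $M=N_r(T(k-1,m-1))=(k-1)b$, so that $M\le\binom{k-1}{r}$. The graph $T\vee I_{k-1-\delta}$ is $K_m$-free of order $k-1$, whence $a\delta<a(k-1-\delta)\le M$. Therefore
\begin{equation}\label{lower}
N_r(H_n)\ge a(n-\delta)>an-M.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{con}]
The listed graphs are connected, $\{P_k,K_m\}$-free and have $N_r(H_n)$ copies of $K_r$. For $\F_n$ this is Lemma \ref{examples}, and for $(k,m,r)=(5,3,2)$ both the double stars and $H_n$ are trees with no $P_5$.

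Now let $G$ be a connected $\{P_k,K_m\}$-free graph of order $n$, and let $P$ be a longest path, of order $p$. If $G-P$ has a good vertex, we are done by Lemma \ref{good}. Otherwise Theorem \ref{key} with $h=n-p$, Lemma \ref{cliques}(ii) and \eqref{lower} give
\[
N_r(G)\le bp+\bigl(a-\tfrac12\bigr)(n-p)\le M+an-\tfrac n2\le an-M<N_r(H_n),
\]
because $n\ge kM\ge4M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{all}]
Let $G$ be a $\{P_k,K_m\}$-free graph of order $n$. In each component $C$ fix a longest path, of order $p_C\ge1$, and let $h_C$ be the number of bad vertices of $C$. By Theorem \ref{key} and Lemma \ref{cliques}(ii),
\begin{equation}\label{comp}
N_r(C)\le bp_C+a(|C|-p_C)-\frac{h_C}2 .
\end{equation}
If $a\le b$, summing \eqref{comp} gives $N_r(G)\le bn$. Disjoint copies of $T(k-1,m-1)$ form a $\{P_k,K_m\}$-free graph attaining this bound, so (2) holds.

Let $a>b$. Since $(k-1)b$ is an integer and $k\ge4$, both $b$ and $a-\frac12$ are at most $a-\frac1{k-1}$. If no component has a good vertex, then $h_C=|C|-p_C$ for every $C$. In this case \eqref{comp}, the inequality $n\ge kM$ and \eqref{lower} yield
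\[
N_r(G)\le an-\frac n{k-1}<an-M<N_r(H_n).
\]
Suppose instead that a component $C$ has a good vertex. By \eqref{comp}, every other component $C'$ satisfies $N_r(C')<a|C'|$. So Lemmas \ref{good} and \ref{examples} give
\[
N_r(G)\le N_r(H_{|C|})+a(n-|C|)=N_r(H_n),
\]
with strict inequality unless $G=C$. Hence every extremal graph is connected, and (1) follows from Theorem \ref{con}.
\end{proof}

\end{document}
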